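\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Oc}{\Omega^{\mathsf c}}
\newcommand{\A}{\mathcal A}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title{Sharp convergence rates of the interior-exterior iteration\\ for the linear Poisson--Boltzmann model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Maday, Quan and Zhang proved that the interior-exterior iteration of the ddLPB solver converges, at a rate governed by a domain constant that they estimated only for balls. We determine the exact worst-case rate for three classes of solute cavities. For cavities of bounded volume, the best spectral lower bound is given by the root of a scalar equation. It follows from a Faber--Krahn inequality for a two-phase energy and is already optimal among van der Waals cavities. For solvent-excluded cavities with a given probe radius, and for convex cavities, the best bounds are elementary expressions that do not depend on the size of the molecule. In each class we obtain the exact range of relaxation parameters for which the iteration always converges, and the best parameter. For van der Waals cavities with identical atoms we show that no size-independent rate exists, and we characterize the families of cavities that have a uniform rate.
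\end{abstract}

\section{Introduction}

This paper concerns the speed of a domain decomposition solver for the linear Poisson--Boltzmann (LPB) model. The solute occupies a \emph{cavity} $\Omega\subset\R^3$, by which we mean a bounded connected Lipschitz domain. Put $\Gamma=\partial\Omega$ and $\Oc=\R^3\setminus\Omega$. The electrostatic potential decays at infinity and solves
\begin{equation}\label{eq:lpb}
\left\{
\begin{aligned}
-\Delta\psi&=4\pi\varepsilon_1^{-1}\rho_{\rm m}&&\text{in }\Omega,\\
-\Delta\psi+\kappa^2\psi&=0&&\text{in }\Oc,
\end{aligned}\right.
\end{equation}
with $\psi$ and $\varepsilon\partial_{\mathbf n}\psi$ continuous across $\Gamma$. Here $\rho_{\rm m}$ is the solute charge, $\kappa>0$ is the screening constant, $\mathbf n$ is the outer normal of $\Omega$, and the permittivity $\varepsilon$ equals $\varepsilon_1>0$ in $\Omega$ and $\varepsilon_2>0$ outside. We write
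\[
\eta=\varepsilon_1/\varepsilon_2 .
\]
Two kinds of cavity are common in practice. A van der Waals (VDW) cavity is a finite union of open balls. A solvent-excluded (SES) cavity is the complement of the union of all closed probe balls, of a fixed radius $r$, that miss the atoms.

The ddLPB method \cite{QSM} extends the ddCOSMO solver \cite{CMS} to \eqref{eq:lpb}. It has since been developed for forces \cite{JNMQS} and for a nonlinear model on SES cavities \cite{JS}. The method has two levels: Schwarz iterations between overlapping atoms, and an outer iteration for the potential on $\Gamma$. Schwarz iterations of the first kind are analyzed in \cite{CG,RS,Gh}.

The outer iteration was analyzed by Liu, Maday, Quan and Zhang \cite{LMQZ}, whose result is the best one known to us. They wrote it as a Richardson iteration with error operator $I-\alpha\A$ and proved
\begin{equation}\label{eq:old}
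\sigma(\A)\subset[C_1^{\rm ie},C_2],\qquad
C_1^{\rm ie}=\min\Big\{\eta,\frac1{1+\max\{1,\kappa^2\}C_{\rm ie}^0}\Big\},\qquad C_2=\max\{1,\eta\}.
\end{equation}
Convergence for $0<\alpha<2/C_2$ follows. The rate depends on the interior-exterior constant $C^0_{\rm ie}$ of the cavity, whose estimation beyond the ball was left open. For this reason the parameter recommended in \cite{LMQZ}, $\bar\alpha_{\rm op}=2/(\eta+C_2)$, was obtained by dropping the term containing $C^0_{\rm ie}$.

In this work we replace $C_1^{\rm ie}$ by explicit constants and prove that they are the best possible. Let $B_R$ be the ball of radius $R$ about the origin. We show that $\sigma(\A)\subset[C_1,C_2]$ with the following values, where $\mu$ is given in Definition~\ref{def:mu}.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l}
class of cavities & $C_1$\\ \hline
$\mathcal V_R$: $|\Omega|\le|B_R|$ & $\mu(\eta,\kappa R)$\\
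$\mathcal P_r$: $\Oc$ is a union of closed balls of radius $r$ &
$\min\big\{\eta,\ e^{-\kappa r}\big(\cosh\kappa r-\frac{\sinh\kappa r}{\kappa r}\big)\big\}$\\
$\mathcal K$: $\Omega$ is convex & $\min\{\eta,\frac12\}$
\end{tabular}
\end{center}
In each class, both ends of the interval are optimal for all values of the parameters, whereas the infimum of $C_1^{\rm ie}$ is zero. The iteration converges throughout a class if and only if $0<\alpha\le2/C_2$, and the best worst-case contraction factor is exactly $(C_2-C_1)/(C_2+C_1)$.

The class $\mathcal P_r$ contains the SES cavities, so their rate is independent of the number of atoms. We show that this fails for VDW cavities in general. We also prove a two-sided estimate of $\min\sigma(\A)$ for every individual cavity, which decides when a family has a uniform rate. As in \cite{LMQZ}, the analysis concerns the continuous iteration with exact interior solves.

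The volume bound rests on an isoperimetric inequality in which one set determines both a diffusion coefficient and a potential. Rearrangement for variable coefficients goes back to Alvino and Trombetti \cite{AT}, and a related two-phase weighted eigenvalue on a bounded domain is studied in \cite{MNP}. Our proof transplants a logarithmic derivative to level sets, in the spirit of the Bossel--Daners method \cite{Da}. The new ingredient is a comparison function of two volume variables.

The bound for $\mathcal P_r$ uses the classical ground state substitution and distance coordinates. For related uses of the distance function see \cite{KL,Ku}, and for comparisons of Dirichlet-to-Neumann maps that are uniform in the spectral parameter see \cite{GKLP}. To our recollection, the interior comparison on convex domains has also been studied by Grebenkov, Levitin, Perfekt and Polterovich, and we claim no novelty for that part of the argument. The two-sided estimate uses Maz'ya's truncation method \cite{Ma}. The finely slit and perforated examples follow the ``crushed ice'' idea of \cite{RT}.

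Section~\ref{sec:2} recalls the iteration and puts it in variational form. Section~\ref{sec:3} proves the spectral bounds and the convergence theorem. Section~\ref{sec:4} constructs the extremal cavities, and Section~\ref{sec:5} concludes.

\section{The interior-exterior iteration}\label{sec:2}

\subsection{Interface problem and Richardson iteration}

We use the notation of \cite{LMQZ}. Given $g\in H^{\frac12}(\Gamma)$, let $u_{\rm r}$, $u_{\rm e}$ and $u_{\rm c}$ be the $H^1$ functions with trace $g$ such that
\[
\Delta u_{\rm r}=0\ \text{ in }\Omega,\qquad
\Delta u_{\rm e}=\kappa^2u_{\rm e}\ \text{ in }\Omega,\qquad
\Delta u_{\rm c}=\kappa^2u_{\rm c}\ \text{ in }\R^3\setminus\overline\Omega .
\]
The Dirichlet-to-Neumann operators are
\[
T_{\rm r}g=\varepsilon_1\partial_{\mathbf n}u_{\rm r},\qquad
T_{\rm e}g=\varepsilon_2\partial_{\mathbf n}u_{\rm e},\qquad
T_{\rm c}g=-\varepsilon_2\partial_{\mathbf n}u_{\rm c}.
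\]
Let $\psi_0$ be the free-space solution of the first equation in \eqref{eq:lpb}. The trace $g^*$ of $\psi$ satisfies $(T_{\rm r}+T_{\rm c})g^*=f$, where $f=T_{\rm r}\psi_0-\varepsilon_1\partial_{\mathbf n}\psi_0$ is assumed to lie in $H^{-\frac12}(\Gamma)$. The generalized ddLPB method is
\begin{equation}\label{eq:iter}
g^{k+1}=g^k+\alpha(T_{\rm e}+T_{\rm c})^{-1}\big[f-(T_{\rm r}+T_{\rm c})g^k\big].
\end{equation}
The operator $\varepsilon_2(T_{\rm e}+T_{\rm c})^{-1}$ is the screened single-layer operator, so one step needs only two interior solves and a layer potential. The error satisfies
\begin{equation}\label{eq:err}
g^k-g^*=(I-\alpha\A)^k(g^0-g^*),\qquad \A=(T_{\rm e}+T_{\rm c})^{-1}(T_{\rm r}+T_{\rm c}).
\end{equation}

\subsection{Variational form}

For $u\in H^1(\R^3)$ and measurable $D\subset\R^3$, put
\[
E(u;D)=\int_D\big(|\nabla u|^2+\kappa^2u^2\big),\qquad E(u)=E(u;\R^3),\qquad
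Q_\Omega(u)=\eta\int_\Omega|\nabla u|^2+E(u;\Oc).
\]
By Green's formula and Dirichlet's principle,
\begin{equation}\label{eq:pq}
\begin{aligned}
p(g)&:=\varepsilon_2^{-1}\langle(T_{\rm e}+T_{\rm c})g,g\rangle=\min_{u|_\Gamma=g}E(u),\\
q(g)&:=\varepsilon_2^{-1}\langle(T_{\rm r}+T_{\rm c})g,g\rangle=\min_{u|_\Gamma=g}Q_\Omega(u).
\end{aligned}
\end{equation}
The trace theorem shows that $\|g\|_{\rm ec}=(\varepsilon_2\,p(g))^{1/2}$ is an equivalent Hilbert norm on $H^{\frac12}(\Gamma)$. As observed in \cite{LMQZ}, $\A$ is bounded and self-adjoint for this norm. Hence
\begin{equation}\label{eq:mM}
m(\Omega):=\min\sigma(\A)=\inf_{g\ne0}\frac{q(g)}{p(g)},\qquad
M(\Omega):=\max\sigma(\A)=\sup_{g\ne0}\frac{q(g)}{p(g)} .
\end{equation}
In particular, $m(\Omega)\ge c$ as soon as $Q_\Omega(u)\ge c\,p(u|_\Gamma)$ for all $u$ in a dense subset of $H^1(\R^3)$.

\section{Convergence analysis}\label{sec:3}

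\subsection{Two interior-exterior estimates}

We begin with the constants. Recall that $1-t\cot t$ has a power series on $|t|<\pi$ with nonnegative coefficients and first term $t^2/3$, and that it tends to $\infty$ as $t\uparrow\pi$.

\begin{definition}\label{def:mu}
For $\eta,X>0$, let $\zeta\in(0,\pi)$ be the solution of
\begin{equation}\label{eq:zeta}
\eta X^2(1-\zeta\cot\zeta)=(1+X)\big(X^2+(1-\eta)\zeta^2\big).
\end{equation}
For $\xi>0$ as well, we set
\[
\mu(\eta,X)=\frac{\eta\,\zeta^2}{X^2+\zeta^2},\qquad
\beta(\xi)=\frac{\xi\coth\xi-1}{\xi\coth\xi+\xi}=e^{-\xi}\Big(\cosh\xi-\frac{\sinh\xi}{\xi}\Big).
\]
\end{definition}

After division by $\zeta^2$, the left side of \eqref{eq:zeta} increases from $\eta X^2/3$ to $\infty$, and the right side decreases from $\infty$. So $\zeta$ exists and is unique. With $a=\eta-\mu$ and $b=1-\mu$, the definition gives
\begin{equation}\label{eq:ab}
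a>0,\qquad \mu=a\,\zeta^2/X^2,\qquad a(1-\zeta\cot\zeta)=b(1+X),\qquad b>0 .
\end{equation}

\begin{lemma}[Faber--Krahn inequality]\label{lem:FK}
If $\Omega$ is measurable and $|\Omega|\le|B_R|$, then
\begin{equation}\label{eq:FK}
Q_\Omega(u)\ge\mu(\eta,\kappa R)\,E(u)\qquad\forall u\in H^1(\R^3).
\end{equation}
Equality holds for $\Omega=B_R$ and
\begin{equation}\label{eq:ustar}
u_*(\x)=\frac{R\sin(\zeta|\x|/R)}{|\x|\sin\zeta}\ \text{ in }B_R,\qquad
u_*(\x)=\frac{R}{|\x|}e^{-\kappa(|\x|-R)}\ \text{ outside }B_R,
\end{equation}
where $\zeta$ solves \eqref{eq:zeta} with $X=\kappa R$.
\end{lemma}

\begin{proof}
By scaling we take $\kappa=1$, so that $X=R$. Put $\nu=\zeta/R$; then $\mu=a\nu^2$. Inequality \eqref{eq:FK} reads
\begin{equation}\label{eq:F}
\int_\Omega\big(a|\nabla u|^2-\mu u^2\big)+b\int_{\Oc}\big(|\nabla u|^2+u^2\big)\ge0 .
\end{equation}
For $\Omega=B_R$ and $u=u_*$, Green's formula evaluates the left side as $4\pi R\,[-a(1-\zeta\cot\zeta)+b(1+R)]$. This is zero by \eqref{eq:ab}. It remains to prove \eqref{eq:F}.

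\emph{Step 1: a comparison function.} For $0\le\rho\le R$ and $s\ge\rho$, define
\[
c(\rho)=a\,\frac{1-\nu\rho\cot\nu\rho}{1+\rho},\qquad W(\rho,s)=c(\rho)\,s(1+s),\qquad Y(\rho,s)=\frac{W(\rho,s)}{s^2},
\]
with $W=Y=0$ when $\rho=0$. Since $c(\rho)=O(\rho^2)$, the function $Y$ is bounded. The power series of $1-t\cot t$ gives, for $\rho>0$,
\begin{equation}\label{eq:clog}
\frac{\rho\,c'(\rho)}{c(\rho)}\ge2-\frac{\rho}{1+\rho}=\frac{2+\rho}{1+\rho}.
\end{equation}
Thus $c$ is increasing, and $0\le c\le c(R)=b$ by \eqref{eq:ab}. We claim that for $0<\rho\le R$ and $s\ge\rho$,
\begin{equation}\label{eq:HJ}
\frac{\partial_\rho W}{\rho^2}+\frac{\partial_sW}{s^2}\ge\frac{Y^2}{a}+\mu,
\qquad
\frac{\partial_sW}{s^2}\ge\frac{Y^2}{b}-b .
\end{equation}
Write $\omega=1+1/s$, so that $Y=c\omega$ and $s^{-2}\partial_sW=c(\omega^2-1)$. In the second inequality, the left side minus the right side is $(b-c)(1+c\omega^2/b)\ge0$. In the first inequality the difference is
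\[
G(s)=\frac{c'(\rho)}{\rho^2}\,s(1+s)+\Big(c-\frac{c^2}{a}\Big)\omega^2-c-\mu .
\]
The function $W_0(\rho)=W(\rho,\rho)=a\rho(1-\nu\rho\cot\nu\rho)$ satisfies $W_0'=W_0^2/(a\rho^2)+\mu\rho^2$. This says that $G(\rho)=0$. For $s\ge\rho$, we use \eqref{eq:clog} and the fact that $(1+s)/s^3$ decreases:
\begin{align*}
G'(s)&=\frac{c'(\rho)}{\rho^2}(1+2s)-2\Big(c-\frac{c^2}a\Big)\frac{1+s}{s^3}\\
&\ge\frac{c}{\rho^3}\Big[\frac{(2+\rho)(1+2\rho)}{1+\rho}-2(1+\rho)\Big]=\frac{c}{\rho^2(1+\rho)}>0 .
\end{align*}
This proves \eqref{eq:HJ}.

\emph{Step 2: level sets.} The left side of \eqref{eq:F} is continuous on $H^1(\R^3)$ and is unchanged when $u$ is replaced by $|u|$. We may therefore assume that $u\ge0$ is continuous, compactly supported and piecewise affine on a simplicial mesh. After a small perturbation of its positive nodal values, we may also assume that on each simplex either $u\equiv0$ or $\nabla u\ne0$. Let $T=\max u$. For $0\le t\le T$, set
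\[
v_1(t)=|\{u>t\}\cap\Omega|=\tfrac{4\pi}3\rho(t)^3,\qquad
v_2(t)=|\{u>t\}\setminus\Omega|,\qquad v_1(t)+v_2(t)=\tfrac{4\pi}3s(t)^3 .
\]
Then $\rho(t)\le R$ and $\rho(t)\le s(t)$. The functions $v_1,v_2$ are nonincreasing and Lipschitz, and they vanish at $T$. The functions $\rho$ and $s$ are continuous, monotone, and locally Lipschitz where they are positive, so they are absolutely continuous.

Put $w(t)=W(\rho(t),s(t))$ and $y(t)=Y(\rho(t),s(t))$. Then $w$ is absolutely continuous and $w(T)=0$. For almost every $t$ with $\rho(t)>0$, the chain rule and \eqref{eq:HJ} give
\[
-4\pi w'=\Big(\frac{\partial_\rho W}{\rho^2}+\frac{\partial_sW}{s^2}\Big)|v_1'|+\frac{\partial_sW}{s^2}|v_2'|
\ge\Big(\frac{y^2}a+\mu\Big)|v_1'|+\Big(\frac{y^2}b-b\Big)|v_2'| .
\]
On the interval where $\rho=0$ we have $w=y=v_1=0$, and the resulting inequality is trivial. Multiply by $t^2$ and integrate by parts. Since $|v_1'|$ and $|v_2'|$ are the densities of the positive values of $u$ on $\Omega$ and $\Oc$, we get
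\begin{equation}\label{eq:low}
8\pi\int_0^Tt\,w\,dt\ge\int_\Omega u^2\Big(\frac{y(u)^2}a+\mu\Big)+\int_{\Oc}u^2\Big(\frac{y(u)^2}b-b\Big).
\end{equation}
On the other hand, the isoperimetric inequality gives $4\pi w=4\pi s^2y\le y\operatorname{Per}\{u>t\}$. By the coarea formula and Young's inequality,
\begin{align*}
8\pi\int_0^Tt\,w\,dt&\le2\int_{\R^3}u\,y(u)\,|\nabla u|\\
&\le\int_\Omega\Big(a|\nabla u|^2+\frac{u^2y(u)^2}a\Big)+\int_{\Oc}\Big(b|\nabla u|^2+\frac{u^2y(u)^2}b\Big).
\end{align*}
Compare this with \eqref{eq:low}. The terms containing $y$ are finite and cancel, which leaves \eqref{eq:F}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:FK} shows that $\mu(\eta,\kappa R)=\min Q_{B_R}/E$, so $\mu(\eta,X)\ge\min\{1,\eta\}\,\mu(1,X)$. For $\eta=1$, equation \eqref{eq:zeta} is $\zeta\cot\zeta=-X$, and hence $\zeta>\pi/2$. Therefore
\begin{equation}\label{eq:simple}
\frac{\min\{1,\eta\}}{1+4X^2/\pi^2}\le\mu(\eta,X)<\min\{1,\eta\}.
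\end{equation}
For fixed $\eta$ and $X\to\infty$, \eqref{eq:zeta} forces $\zeta\to\pi$, so $\mu\sim\pi^2\eta/X^2$.
\end{remark}

The second estimate does not involve the size of the cavity.

\begin{lemma}[Probe estimate]\label{lem:probe}
If $\Omega\in\mathcal P_r$, then
\[
p(u|_\Gamma)\le\int_\Omega|\nabla u|^2+\frac1{\beta(\kappa r)}E(u;\Oc)\qquad\forall u\in H^1(\R^3).
\]
\end{lemma}

\begin{proof}
We may take $u\in C_c^\infty(\R^3)$. Let $\xi=\kappa r$. Define $\phi(s)=1$ for $s\le r$ and $\phi(s)=(r/s)e^{-\kappa(s-r)}$ for $s\ge r$.

If $(s^2h')'=\kappa^2s^2h$ on an interval $(s_0,s_1)$, integration by parts gives
\begin{equation}\label{eq:gs}
\int_{s_0}^{s_1}\big(|(hv)'|^2+\kappa^2h^2v^2\big)s^2\,ds=\int_{s_0}^{s_1}h^2|v'|^2s^2\,ds+\big[s^2hh'v^2\big]_{s_0}^{s_1}.
\end{equation}
Let $v$ be smooth with bounded support, and let $r<\ell\le\infty$. Taking $h=\phi$, which satisfies $0<\phi\le1$ and $\phi'\le0$, we obtain
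\[
\int_r^\ell\big(|(\phi v)'|^2+\kappa^2\phi^2v^2\big)s^2ds\le\int_r^\ell|v'|^2s^2ds+r(1+\xi)v(r)^2 .
\]
Taking $h=\sinh(\kappa s)/s$, with $v/h$ in place of $v$, we obtain
\[
r(\xi\coth\xi-1)v(r)^2\le\int_0^r\big(|v'|^2+\kappa^2v^2\big)s^2ds .
\]
Since $1+(1+\xi)/(\xi\coth\xi-1)=1/\beta(\xi)$, these two inequalities give
\begin{equation}\label{eq:ray}
\int_0^\ell\big(|(\phi v)'|^2+\kappa^2\phi^2v^2\big)s^2ds\le\int_r^\ell|v'|^2s^2ds+\frac1{\beta(\xi)}\int_0^r\big(|v'|^2+\kappa^2v^2\big)s^2ds .
\end{equation}

Let $Z$ be the set of centers of the closed balls of radius $r$ contained in $\Oc$, and let $d=\dist(\cdot,Z)$. The set $Z$ is closed, and the hypothesis says that $\Oc=\{d\le r\}$. Choose increasing finite sets $Z_n\subset Z$ with dense union. Then $d_n=\dist(\cdot,Z_n)$ decreases to $d$.

Each Voronoi cell of $Z_n$ is convex and contains its center, and $d_n$ is the radial variable of polar coordinates about that center. Apply \eqref{eq:ray} to the restriction of $u$ to each ray of the cell of length $\ell>r$. On the shorter rays $\phi(d_n)=1$, and we only need $\beta\le1$. The angular derivatives of $\phi(d_n)u$ are those of $u$ multiplied by $\phi(d_n)\le1$. Integrating over directions and summing over cells, we find
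\[
E\big(\phi(d_n)u\big)\le\int_{\{d_n>r\}}|\nabla u|^2+\frac1{\beta(\xi)}E\big(u;\{d_n\le r\}\big).
\]
The set $\{d=r\}$ is null, because $|\nabla d|=1$ almost everywhere outside $Z$. So we may pass to the limit on the right by dominated convergence. On the left we use weak lower semicontinuity, since $\phi(d_n)u\to\phi(d)u$ in $L^2$. Finally $\phi(d)u=u$ on $\Gamma$, so $p(u|_\Gamma)\le E(\phi(d)u)$.
\end{proof}

\subsection{Spectral equivalence}

\begin{theorem}[Explicit spectral equivalence]\label{thm:main}
Let $C_2=\max\{1,\eta\}$ and
\begin{equation}\label{eq:C1}
C_1=\begin{cases}
\mu(\eta,\kappa R)&\text{if }\Omega\in\mathcal V_R,\\
\min\{\eta,\beta(\kappa r)\}&\text{if }\Omega\in\mathcal P_r,\\
\min\{\eta,\frac12\}&\text{if }\Omega\in\mathcal K .
\end{cases}
\end{equation}
Then, for all $g\in H^{\frac12}(\Gamma)$,
\[
C_1\langle(T_{\rm e}+T_{\rm c})g,g\rangle\le\langle(T_{\rm r}+T_{\rm c})g,g\rangle\le C_2\langle(T_{\rm e}+T_{\rm c})g,g\rangle ,
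\]
and $\sigma(\A)\subset[C_1,C_2]$.
\end{theorem}

\begin{proof}
The upper bound, which is due to \cite{LMQZ}, follows from $Q_\Omega\le C_2E$ and \eqref{eq:pq}. For $\Omega\in\mathcal V_R$, Lemma~\ref{lem:FK} gives $Q_\Omega(u)\ge\mu E(u)\ge\mu\,p(u|_\Gamma)$. For $\Omega\in\mathcal P_r$, Lemma~\ref{lem:probe} gives $p(u|_\Gamma)\le\max\{\eta^{-1},\beta(\kappa r)^{-1}\}\,Q_\Omega(u)$. A convex cavity belongs to $\mathcal P_r$ for every $r$, by the separation theorem, and $\beta(\xi)\to\frac12$ as $\xi\to\infty$. Now apply \eqref{eq:mM}.
\end{proof}

\begin{remark}[Comparison with \eqref{eq:old}]
In \cite{LMQZ}, $C^0_{\rm ie}$ is the supremum over $g$ of the ratio $\|u_{\rm r}\|^2_{L^2(\Omega)}/\|u_{\rm c}\|^2_{H^1(\Oc)}$, with $u_{\rm c}$ computed for $\kappa=1$. On $B_L$, the choice $g=1$ gives $C_{\rm ie}^0\ge L^2/(3+3L)$. On $B_R\setminus\overline{B_\delta}$, take $g=1$ on the inner sphere and $g=0$ on the outer one. The numerator is then of order $\delta^2$ and the denominator is at most $|B_\delta|$, so $C^0_{\rm ie}\to\infty$ as $\delta\to0$. Thus $C_1^{\rm ie}$ has infimum zero on each of the three classes. For a particular cavity $C_1^{\rm ie}$ may exceed \eqref{eq:C1}, which is a worst case over a class, and one can then use the larger value.
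\end{remark}

VDW cavities typically have crevices that no probe can enter. For them, a size-independent bound holds if a fixed fraction of solvent is present near every point of the interface.

\begin{proposition}[Solvent density]\label{prop:dens}
Suppose that $|B_\ell(\y)\setminus\Omega|\ge\vartheta|B_\ell|$ for all $\y\in\Gamma$, with $\ell>0$ and $0<\vartheta\le1$. Then
\[
m(\Omega)\ge\frac{\vartheta\min\{1,\eta\}}{65\,\big(\kappa\ell+(\kappa\ell)^{-1}\big)^2}.
\]
\end{proposition}

\begin{proof}
Let $u\in H^1(\R^3)$, $I_1=\int_{\R^3}|\nabla u|^2$ and $I_0=\kappa^2\int_{\Oc}u^2$. Let $S=\{\x\in\Omega:\dist(\x,\Gamma)<\ell\}$. For $\x\in S$ we have $|B_{2\ell}(\x)\setminus\Omega|\ge\vartheta|B_\ell|$. Therefore
\[
\vartheta|B_\ell|\,u(\x)^2\le2\int_{|\mathbf h|<2\ell}\Big[(\mathbf 1_{\Oc}u^2)(\x+\mathbf h)+|u(\x+\mathbf h)-u(\x)|^2\Big]d\mathbf h .
\]
Integration in $\x$ gives $\vartheta\int_Su^2\le16(\kappa^{-2}I_0+4\ell^2I_1)$. With $\chi=(1-\dist(\cdot,\Oc)/\ell)_+$, it follows that
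\[
p(u|_\Gamma)\le E(\chi u)\le2I_1+I_0+(2\ell^{-2}+\kappa^2)\int_Su^2
\le\frac{65}{\vartheta}\Big(\kappa\ell+\frac1{\kappa\ell}\Big)^2(I_0+I_1).
\]
Since $\min\{1,\eta\}(I_0+I_1)\le Q_\Omega(u)$, the claim follows.
\end{proof}

There is also a necessary and sufficient condition. Let $\mathcal L$ be the space of compactly supported Lipschitz functions on $\R^3$. For compact $F\subset\Gamma$, let $\capa(F)$ and $\capa_\Omega(F)$ be the infima of $E(u)$ and $Q_\Omega(u)$, respectively, over all $u\in\mathcal L$ with $u\ge1$ on $F$. Set
\[
K(\Omega)=\sup\big\{\capa(F)/\capa_\Omega(F):\ F\subset\Gamma\text{ compact},\ \capa(F)>0\big\},
\]
which is finite by Lemma~\ref{lem:FK}.

\begin{proposition}[Two-sided estimate]\label{prop:cap}
Every cavity satisfies
\[
K(\Omega)\le\frac1{m(\Omega)}\le\max\{1,\eta^{-1}\}+16K(\Omega).
\]
Thus, for fixed $\eta$, $m$ is bounded away from zero on a family of cavities if and only if $K$ is bounded on it.
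\end{proposition}

\begin{proof}
Let $u\in\mathcal L$ and $g=u|_\Gamma$. The $H^1$ functions with zero trace on $\Gamma$ form the closure of $C_c^\infty(\R^3\setminus\Gamma)$. So $p(g)$ is the infimum of $E$ over the functions in $\mathcal L$ that equal $g$ on $\Gamma$. If $u\ge1$ on $F$, it follows that $\capa(F)\le p(g)\le Q_\Omega(u)/m(\Omega)$. This proves the first inequality.

For the second, take any $u\in\mathcal L$. For $j\in\mathbb Z$, put
\[
F_j=\{\x\in\Gamma:|u(\x)|\ge2^j\},\qquad u_j=\min\{(|u|-2^{j-1})_+,2^{j-1}\}.
\]
The functions $u_j$ are nonnegative, they sum to $|u|$, and at almost every point at most one of them has a nonzero gradient. Hence $\sum_jQ_\Omega(u_j)\le Q_\Omega(u)$. Also $u_j=2^{j-1}$ on $F_j$, so $\capa(F_j)\le K4^{1-j}Q_\Omega(u_j)$. Given $\delta>0$, we can therefore choose nonnegative $\varphi_j\in\mathcal L$ with $\varphi_j\ge1$ on $F_j$ and
\[
\sum_j4^{j+1}E(\varphi_j)\le16K\,Q_\Omega(u)+\delta .
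\]
We have $E(\max\{v,w\})\le E(v)+E(w)$ for $v,w\in H^1(\R^3)$. So $\Phi=\sup_j2^{j+1}\varphi_j$ lies in $H^1(\R^3)$ and satisfies $E(\Phi)\le16KQ_\Omega(u)+\delta$. Its trace is at least $|g|$. Consequently $v=\max\{-\Phi,\min\{u,\Phi\}\}$ has trace $g$, and $v^2\le\Phi^2$ and $|\nabla v|^2\le|\nabla u|^2+|\nabla\Phi|^2$. Thus
\[
p(g)\le E(v)\le\int_{\R^3}|\nabla u|^2+E(\Phi)\le\big(\max\{1,\eta^{-1}\}+16K\big)Q_\Omega(u)+\delta .
\]
Let $\delta\to0$.
\end{proof}

\subsection{Convergence of the Richardson iteration}

\begin{theorem}\label{thm:conv}
For every cavity and every initial guess, the iteration \eqref{eq:iter} converges to $g^*$ if $0<\alpha\le2/C_2$. With $C_1$ as in \eqref{eq:C1},
\begin{equation}\label{eq:rate}
\|g^{k+1}-g^*\|_{\rm ec}\le\max\{|1-\alpha C_1|,|1-\alpha C_2|\}\,\|g^k-g^*\|_{\rm ec}.
\end{equation}
If $\eta\ne1$, the convergence is geometric also at the endpoint $\alpha=2/C_2$.
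\end{theorem}

\begin{proof}
Every cavity lies in some $\mathcal V_R$. Since $\A$ is self-adjoint, \eqref{eq:rate} follows from \eqref{eq:err} and Theorem~\ref{thm:main}. This settles $0<\alpha<2/C_2$.

Let $\alpha=2/C_2$, so that $\sigma(I-\alpha\A)\subset[-1,1)$. By the spectral theorem and dominated convergence, $(I-\alpha\A)^k\to0$ strongly unless $C_2$ is an eigenvalue of $\A$. Given $g$, let $u$ be the minimizer defining $p(g)$. Then
\[
C_2\,p(g)-q(g)\ge C_2E(u)-Q_\Omega(u)\ge C_2\kappa^2\int_\Omega u^2,
\]
which is positive for $g\neq0$. So $C_2$ is not an eigenvalue.

If $\eta<1$, the middle expression is at least $(1-\eta)E(u;\Omega)$. If $\eta>1$, it is at least $(\eta-1)E(u;\Oc)$. In both cases the trace theorem bounds it below by a positive multiple of $p(g)$. Hence $M(\Omega)<C_2$, and $\|I-\alpha\A\|_{\rm ec}<1$.
\end{proof}

For $\alpha=2/(C_1+C_2)$, the error is reduced by a factor $\delta$ within $\lceil\frac{C_2}{2C_1}\log\frac1\delta\rceil$ steps. A VDW cavity made of $N$ atoms of radii at most $r_0$ lies in $\mathcal V_R$ with $R=r_0N^{1/3}$. By \eqref{eq:simple},
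\[
\frac{C_2}{C_1}\le\max\{\eta,\eta^{-1}\}\Big(1+\frac{4\kappa^2r_0^2}{\pi^2}N^{2/3}\Big),
\]
whatever the arrangement of the atoms.

\section{Optimality}\label{sec:4}

\subsection{Extremal cavities}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\eta,\kappa,R,r>0$. Let $\mathcal C$ be one of $\mathcal V_R$, $\mathcal P_r$, $\mathcal K$, or the class of VDW cavities in $\mathcal V_R$. With the corresponding constant $C_1$ from \eqref{eq:C1},
\[
\inf_{\Omega\in\mathcal C}m(\Omega)=C_1,\qquad\sup_{\Omega\in\mathcal C}M(\Omega)=C_2 .
\]
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:main}, it suffices to find cavities and traces for which $q/p$ approaches the stated values.

\emph{Step 1: thin plates.} Let $\Omega=(-L,L)^2\times(-t,t)$ with $t=L^{-3}$ and $L\to\infty$. These cavities are convex and $|\Omega|\to0$, so they eventually lie in $\mathcal V_R$, $\mathcal P_r$ and $\mathcal K$.

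For $g=1$ we have $q(g)=E(u_{\rm c};\Oc)\ge8\kappa L^2$. This follows by applying $\int_0^\infty(|v'|^2+\kappa^2v^2)\ge\kappa v(0)^2$ on the vertical half-lines issuing from the two large faces. Moreover $0\le p(g)-q(g)\le\kappa^2|\Omega|$. Hence $q/p\to1$.

For $g=x_3/t$ we have $u_{\rm r}=x_3/t$, and $J:=\int_\Omega|\nabla u_{\rm r}|^2=8L^2/t$. Also $J\le E(u_{\rm e};\Omega)\le J+\kappa^2|\Omega|$. The extension $\max\{-1,\min\{1,x_3/t\}\}\,(1-\dist(\x,\Omega))_+$ shows that
\[
E(u_{\rm c};\Oc)=O(L^2+L/t)=o(J).
\]
Hence $q/p\to\eta$. In the three classes we thus have $\sup M=C_2$ and $\inf m\le\eta$.

\emph{Step 2: large balls.} For $\Omega=B_L$ and $g=1$,
\[
\frac{q(g)}{p(g)}=\frac{1+\kappa L}{\kappa L+\kappa L\coth\kappa L}\to\frac12\qquad(L\to\infty).
\]
This completes the case $\mathcal K$.

\emph{Step 3: perforated balls.} Let $D>2r$ and $\xi=\kappa r$. Remove from $B_L$ the closed balls of radius $r$ centered at the $n$ points of $D\mathbb Z^3\cap B_{L-D}$. The resulting cavity is in $\mathcal P_r$. For $g=1$,
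\[
q(g)=4\pi L(1+\kappa L)+4\pi n r(\xi\coth\xi-1),\qquad p(g)\ge q(g)+n\,e_D .
\]
Here $e_D$ is the least energy $E$ on the shell $\{r<|\x|<D/2\}$ of a function equal to $1$ on the inner sphere. The minimizer is a multiple of $(e^{-\kappa|\x|}+\theta e^{\kappa|\x|})/|\x|$, and the natural boundary condition on the outer sphere gives $\theta=O(e^{-\kappa D})$. Thus $e_D\to4\pi r(1+\xi)$ as $D\to\infty$. For fixed $D$, the number $n$ grows like $L^3$. Letting first $L\to\infty$ and then $D\to\infty$, we obtain
\[
\inf_{\mathcal P_r}m\le\frac{\xi\coth\xi-1}{(\xi\coth\xi-1)+(1+\xi)}=\beta(\xi).
\]
This completes the case $\mathcal P_r$.

\emph{Step 4: slit balls.} For small $h>0$, let
\[
\Omega_h=B_R\setminus\bigcup_{j\in\mathbb Z,\ |jh|\le R-h}\big\{|x_3-jh|\le h^2,\ x_1^2+x_2^2\ge h^2\big\}.
\]
The faces of the slits meet the sphere transversally, and the slices are joined along the $x_3$-axis. So $\Omega_h$ is a cavity in $\mathcal V_R$. Its complement is connected, and $|B_R\setminus\Omega_h|\to0$.

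Let $g_h$ be the trace on $\partial\Omega_h$ of the function $u_*$ in \eqref{eq:ustar}. Then
\[
q(g_h)\le Q_{\Omega_h}(u_*)\to Q_{B_R}(u_*)=\mu E(u_*).
\]
Let $(\cdot,\cdot)_E$ be the inner product associated with $E$. Let $v_h$ be the orthogonal projection of $u_*$ onto the functions with zero trace on $\partial\Omega_h$. Then
\[
p(g_h)=E(u_*)-E(v_h),\qquad E(v_h)=(u_*,v_h)_E\le E(u_*).
\]
Let $F$ be a compact subset of $B_R$ that avoids the $x_3$-axis. For small $h$, every point of $F$ is within vertical distance $h$ of the face of a slit. The one-dimensional Poincar\'e inequality gives $\|v_h\|_{L^2(F)}=O(h)$. Hence every weak limit $v$ of $v_h$ vanishes in $B_R$. Since $u_*$ solves the screened equation outside $B_R$, we have $(u_*,v)_E=0$. Therefore $E(v_h)\to0$, and $\limsup_{h\to0}m(\Omega_h)\le\mu$. This completes the case $\mathcal V_R$.

\emph{Step 5: VDW cavities.} Let $\Omega\in\mathcal V_R$. By Lemma~\ref{lem:balls}, there are VDW cavities $\Omega_n\subset\Omega$ with $|\Omega\setminus\Omega_n|\to0$. It suffices to show that
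\begin{equation}\label{eq:semi}
\limsup_n m(\Omega_n)\le m(\Omega),\qquad\liminf_n M(\Omega_n)\ge M(\Omega).
\end{equation}
Fix $u\in H^1(\R^3)$ with trace $g$ on $\Gamma$. Let $p_n$ and $q_n$ be the values of the forms \eqref{eq:pq} for $\Omega_n$ at the trace of $u$ on $\partial\Omega_n$. Let $w_n$ be the minimizers for either form. They are bounded in $H^1(\R^3)$; for $q_n$ this follows from Lemma~\ref{lem:FK}.

Suppose that $w_n\rightharpoonup w$ along a subsequence. The functions $(w_n-u)\mathbf 1_{\Omega_n}$ are bounded in $H^1(\R^3)$ and converge to $(w-u)\mathbf 1_\Omega$ in $L^2$. So this limit is in $H^1(\R^3)$, which means that $w|_\Gamma=g$. Also, multiplication by $\mathbf 1_{\Omega_n}$ converges strongly on $L^2$ to multiplication by $\mathbf 1_\Omega$. Weak lower semicontinuity now gives
\[
\liminf_n p_n\ge p(g),\qquad\liminf_n q_n\ge q(g).
\]
If $u$ is the minimizer for $q(g)$, we also have $q_n\le Q_{\Omega_n}(u)\to q(g)$. If $u$ is the minimizer for $p(g)$, we have $p_n\le E(u)=p(g)$. These two choices give the two inequalities in \eqref{eq:semi}.
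\end{proof}

\subsection{Optimal relaxation parameters}

\begin{corollary}\label{cor:opt}
Let $\mathcal C$ and $C_1$ be as in Theorem~\ref{thm:sharp}. The iteration \eqref{eq:iter} converges for all cavities in $\mathcal C$ and all initial guesses if and only if $0<\alpha\le2/C_2$. Moreover,
\[
\sup_{\Omega\in\mathcal C}\|I-\alpha\A\|_{\rm ec}=\max\{|1-\alpha C_1|,|1-\alpha C_2|\}.
\]
This quantity is minimized only at $\alpha_{\rm op}=2/(C_1+C_2)$, where it equals $(C_2-C_1)/(C_2+C_1)$.
\end{corollary}

\begin{proof}
We have $\|I-\alpha\A\|_{\rm ec}=\max\{|1-\alpha m(\Omega)|,|1-\alpha M(\Omega)|\}$, so the formula follows from Theorem~\ref{thm:sharp}. Sufficiency of the condition on $\alpha$ is Theorem~\ref{thm:conv}. If $\alpha\le0$, the norm of the error never decreases. If $\alpha>2/C_2$, some cavity in $\mathcal C$ has $\alpha M(\Omega)>2$. The powers of $I-\alpha\A$ are then unbounded, and the uniform boundedness principle yields a divergent sequence of iterates.
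\end{proof}

The parameter $\bar\alpha_{\rm op}=2/(\eta+C_2)$ of \cite{LMQZ} is therefore worst-case optimal on $\mathcal K$ exactly when $\eta\le\frac12$, and on $\mathcal P_r$ exactly when $\eta\le\beta(\kappa r)$. On $\mathcal V_R$ it is always smaller than $\alpha_{\rm op}$.

As an illustration, take the data for water used in \cite{LMQZ}, namely $\eta=1/78.54$ and $\kappa=0.104$~\AA$^{-1}$. Then $\mu\approx0.90\,\eta$ for $R=10$~\AA, and $\mu\approx0.50\,\eta$ for $R=30$~\AA. For the usual probe radius $r=1.4$~\AA\ we get $\beta(\kappa r)\approx0.48\,\eta$. So $\A$ has condition number below $164$ for every SES cavity with this probe radius, however large the molecule.

\subsection{Large van der Waals cavities}

The atoms in Step 5 above are small. The next example shows that fixing their radius and keeping their centers apart does not restore a uniform rate.

\begin{proposition}\label{prop:lattice}
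Fix $\eta,\kappa,r_0>0$. For every $\delta>0$ there is a spacing $h\in(2r_0/\sqrt3,\,2r_0)$ such that the sets
\[
\Omega_n=\bigcup_{\mathbf j\in\{0,\dots,n\}^3}B_{r_0}(h\mathbf j)
\]
are cavities and $\limsup_{n\to\infty}m(\Omega_n)\le\delta$.
\end{proposition}

\begin{proof}
The sets $\Omega_n$ are connected because $h<2r_0$. By Lemma~\ref{lem:balls} and scaling, they are all Lipschitz unless $h$ belongs to a countable set. Let $H$ be the part of $[0,h]^3$ not covered by the balls at its eight corners. Then $|H|>0$, and $|H|\to0$ as $h\downarrow2r_0/\sqrt3$. In each of the $n^3$ lattice cells, the solvent occupies a translate of $H$.

Take $g=1$. A test function that equals $1$ on $[-r_0,nh+r_0]^3$ and is cut off in a layer of unit width gives
\[
q(g)\le\kappa^2n^3|H|+O(n^2).
\]
Next extend $u_{\rm e}$ by $1$ outside $\Omega_n$. By the Sobolev embedding $H^1\subset L^6$ on a cube, the energy $E$ of this extension on each cell is at least $c|H|^{1/3}$, where $c>0$ depends only on $\kappa$ and $r_0$. Hence
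\[
p(g)\ge E(u_{\rm e};\Omega_n)\ge n^3\big(c|H|^{1/3}-\kappa^2|H|\big).
\]
It follows that $\limsup_n m(\Omega_n)=O(|H|^{2/3})$ as $|H|\to0$.
\end{proof}

\section{Conclusion}\label{sec:5}

We have found the exact worst-case spectral interval of the ddLPB outer iteration for cavities of bounded volume, for cavities with a given probe radius, and for convex cavities. This determines the admissible and the optimal relaxation parameters in each class. The rate is independent of the size of the molecule for SES cavities and for cavities with a uniform solvent density, but not for all VDW cavities.

The constants in Propositions~\ref{prop:dens} and \ref{prop:cap} are not claimed to be optimal, and neither is the exponent in the bound $O(N^{2/3})$ for $N$ atoms of a fixed radius. The effect of the spherical harmonic discretization on the spectrum is not treated here.

\appendix
\section{Unions of balls}

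\begin{lemma}\label{lem:balls}
If $Z\subset\R^3$ is finite, then $\bigcup_{\z\in Z}B_\rho(\z)$ has a Lipschitz boundary for all but finitely many $\rho>0$. Every cavity $\Omega$ contains VDW cavities $\Omega_n$ with $|\Omega\setminus\Omega_n|\to0$.
\end{lemma}

\begin{proof}
Let $\y$ be a boundary point of the union, and let $J=\{\z\in Z:|\y-\z|=\rho\}$. Suppose first that $\y$ lies in the convex hull of $J$. Then $\y$ is the unique point of the affine hull of $J$ that is equidistant from all points of $J$. So $\rho$ is determined by $J$, and this happens for only finitely many radii.

Otherwise there is a unit vector $\mathbf e$ with $\mathbf e\cdot(\y-\z)>0$ for all $\z\in J$. Near $\y$, each ball centered in $J$ is the subgraph of a smooth function in the direction $\mathbf e$, and the other balls stay away from $\y$. The union is then locally the subgraph of the maximum of these functions, which is Lipschitz.

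For the second claim, choose a compact connected set $F\subset\Omega$ with $|\Omega\setminus F|<1/n$. Cover $F$ by finitely many open balls centered in $F$, with a common radius $\rho<\dist(F,\Gamma)$. Increase $\rho$ slightly to avoid the exceptional values. The union is connected and Lipschitz, and it lies between $F$ and $\Omega$.
\end{proof}

\end{document}
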